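\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathscr G}}
\def\cL{{\mathscr L}}
\def\cP{{\mathscr P}}
\def\Res{\operatorname{Res}}
\def\dR{{\mathrm{dR}}}
\def\ol#1{\overline{#1}}
\def\ve{\varepsilon}

\begin{document}
\title{Logarithmic formulas and elementary hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro-sect}
Write $(a)_n=a(a+1)\cdots(a+n-1)$. The generalized hypergeometric function
\[
{}_pF_q\left({a_1,\ldots,a_p\atop b_1,\ldots,b_q};x\right)
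=\sum_{n=0}^\infty\frac{(a_1)_n\cdots(a_p)_n}{(b_1)_n\cdots(b_q)_n}\frac{x^n}{n!}
\]
specializes to many functions of calculus, and one would like to read off from its parameters whether it has a closed form. For algebraic functions the answer is known. It is due to Schwarz for ${}_2F_1$, to Beukers and Heckman \cite{BH} when the differential equation is irreducible, and to F\"urnsinn and Yurkevich \cite{FY} in general.

Asakura and Otsubo \cite{AO} considered the next class of functions. Put $K=\ol{\C(x)}$ and
\[
\cL=\Big\{f+\sum_{i=1}^ng_i\log h_i\ \Big|\ f,g_i\in K,\ h_i\in K^\times,\ n\geq0\Big\}.
\]
Following them, we say that the \emph{logarithmic formula} holds for the members of $\cL$. (They work over $\ol\Q$; we shall see that this makes no difference.) They proved the logarithmic formula for ${}_3F_2\left({n_1,n_2,t\atop a,\,b};x\right)$, where $n_1,n_2$ are positive integers and $a,b,t$ are rational numbers subject to an interlacing condition, and they conjectured that the condition is necessary. They also gave an example of an explicit formula. The problem of finding one in general is raised again in \cite{AY}.

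In this paper we give a necessary and sufficient condition for the logarithmic formula, valid for every ${}_pF_q$ with arbitrary complex parameters. The conjecture of \cite{AO} is a special case. We go further and determine all hypergeometric functions which are \emph{elementary} in the sense of Liouville. We also give an explicit formula of arbitrary rank, which covers the functions of \cite{AO}. In place of the regulators used there, we study integrals on the curve defined by a finite monodromy group. The necessity of the conditions comes from differential Galois theory.

\medskip

The classification contains a family of functions which are quadratic in logarithms. For example, let
\[
U_n=\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!},\qquad
H(x)=\frac1x\exp\Big(\sum_{n\geq1}\frac{U_n}{n}x^{-n}\Big).
\]
The function $H$ is algebraic \cite{DR}. If $H_1,\ldots,H_N$ are its branches near $x=0$, then
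\[
\sum_{n\geq1}\frac{x^n}{n^2U_n}=-\frac4N\sum_{m=1}^N\Big(\log\frac{H_m(x)}{H_m(0)}\Big)^2 .
\]
For an integer $k\geq0$, the series $\sum_{n\geq1} x^n/(n^kU_n)$ lies in $\cL$ exactly when $k\leq1$, and it is elementary exactly when $k\leq2$.

\section{Main Theorem}\label{main-sect}
We count $n!=(1)_n$ among the lower Pochhammer symbols, and consider
\begin{equation}\label{F}
F(x)=\sum_{n=0}^\infty\frac{(a_1)_n\cdots(a_p)_n}{(b_1)_n\cdots(b_q)_n}\,x^n,
\qquad p\leq q,\quad a_i,b_j\in\C\setminus\Z_{\leq0}.
\end{equation}
Every convergent hypergeometric series which is not a polynomial has this form. Functions are regarded on a small disc in $0<|x|<1$, which we shrink when necessary. A function is \emph{elementary} if it lies in a field of meromorphic functions obtained from $\C(x)$ in finitely many steps, each of which adjoins an algebraic element, an exponential or a logarithm.

\begin{defn}\label{type}
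Modify the lists $(a_i)$ and $(b_j)$ as follows.
\begin{enumerate}
\item As long as there is a pair with $a_i-b_j\in\Z_{\geq0}$, delete such a pair with the smallest difference.
\item Then, as long as there is a pair with $a_i-b_j\in\Z$, delete it and record its class in $\C/\Z$.
\end{enumerate}
Let $\alpha$ and $\beta$ be the multisets of the classes in $\C/\Z$ of the remaining $a_i$ and $b_j$ respectively, and let $\gamma$ be the multiset of recorded classes. We call $(\alpha,\beta,\gamma)$ the \emph{type} of $F$.
\end{defn}
The first step is the contraction of \cite{FY}. The type does not depend on the choices made (Lemma \ref{normal}). We say that $(\alpha,\beta)$ is \emph{interlacing} if $\alpha$ and $\beta$ each consist of $r\geq1$ distinct elements of $\Q/\Z$, and the points of $s\alpha$ and $s\beta$ alternate on the circle $\R/\Z$ for every $s\in\hat\Z^\times=\operatorname{Aut}(\Q/\Z)$.

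\begin{thm}[Logarithmic Formula]\label{log}
The series $F$ belongs to $\cL$ if and only if $\gamma$ has no repeated element and one of the following holds.
\begin{enumerate}
\item[\bf(L0)] $\alpha=\beta=\emptyset$ and $\gamma\subset\Q/\Z$.
\item[\bf(L1)] $(\alpha,\beta)$ is interlacing, $0\in\alpha$ and $\gamma=\emptyset$.
\item[\bf(L2)] $(\alpha,\beta)$ is interlacing, $0\in\beta$ and $\gamma\subset\alpha\cup\beta$.
\end{enumerate}
If moreover the parameters are algebraic numbers, then
$F\in\ol{\Q(x)}+\ol{\Q(x)}\log\ol{\Q(x)}^\times$.
\end{thm}

For $m\geq1$ and $\lambda\in\C$, put $[m;\lambda]=\{t\in\C/\Z\mid mt\equiv\lambda\}$, and put $[0;\lambda]=\emptyset$. Unions are taken with multiplicities.

\begin{thm}[Elementary Functions]\label{elem}
The series $F$ is elementary and does not belong to $\cL$ if and only if one of the following holds.
\begin{enumerate}
\item[\bf(Q)] $(\alpha,\beta)$ is interlacing, $0\in\alpha$, the multiset $\gamma$ is nonempty and has no repeated element, and $c-\alpha=\alpha$, $c-\beta=\beta$ for every $c\in\gamma$.
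\item[\bf(E1)] $\gamma=\emptyset$, $\alpha=\emptyset$ and $\beta=[m;0]$, where $m\geq1$.
\item[\bf(E2)] $\gamma=\emptyset$, $\alpha=[m+l;\lambda]$ and $\beta=[m;0]\cup[l;\lambda]$, where $m\geq1$, $l\geq0$, $\lambda\notin\Q$.
\item[\bf(E3)] $\gamma=\emptyset$, $\alpha=[m;\lambda]\cup[l;-\lambda]$ and $\beta=[m+l;0]$, where $m,l\geq1$, $\lambda\notin\Q$.
\end{enumerate}
In case {\bf(Q)}, $F$ is a polynomial of degree two, with coefficients in $K$, in logarithms of algebraic functions.
\end{thm}

The next statement contains \cite[Theorem 2.1]{AO} and proves \cite[Conjecture 2.2]{AO}. Here $\{\cdot\}$ denotes the fractional part.

\begin{cor}\label{conj}
Let $n_1,n_2\in\Z_{>0}$, and let $a,b,t\in\C$ be such that $a,b,t,t-a,t-b\notin\Z$. The following are equivalent for $F={}_3F_2\left({n_1,n_2,t\atop a,\,b};x\right)$.
\begin{enumerate}
\item $F\in\ol{\Q(x)}+\ol{\Q(x)}\log\ol{\Q(x)}^\times$.
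\item $F$ is elementary.
\item $a,b,t\in\Q$, and $\{st\}$ lies strictly between $\{sa\}$ and $\{sb\}$ for all $s\in\hat\Z^\times$.
\end{enumerate}
\end{cor}
\begin{proof}
The type is $(\{0,t\},\{a,b\},\emptyset)$. Since $0\notin\beta$ and $\gamma=\emptyset$, the only possible case in the two theorems is {\bf(L1)}, and this is (3).
\end{proof}

Series of the same type are obtained from each other by applying differential operators and adding rational functions (Lemma \ref{normal}). So the following theorem makes case {\bf(L1)} explicit. For $r=2$ this is the case treated in \cite{AO}.

\begin{thm}[Explicit Formula]\label{explicit}
Let $0<\beta_1<\alpha_1<\cdots<\beta_r<\alpha_r=1$ represent an interlacing pair $(\alpha,\beta)$, and put $U_n=\prod_i(\beta_i)_n/(\alpha_i)_n$. Let $U_n^{(1)}=U_n,U_n^{(2)},\ldots,U_n^{(d)}$ be the sequences formed in the same way from the distinct pairs $(s\alpha,s\beta)$, $s\in\hat\Z^\times$. Then
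\[
Y=\frac1x\,{}_rF_{r-1}\left({1-\beta_1,\ldots,1-\beta_r\atop 2-\alpha_1,\ldots,2-\alpha_{r-1}};\frac1x\right),\quad
H=\frac1{x^d}\exp\Big(\sum_{j=1}^d\sum_{n\geq1}\frac{U^{(j)}_n}{n}x^{-n}\Big)
\]
are algebraic. Let $(Y_m,H_m)$, $1\leq m\leq N$, be the branches of the pair $(Y,H)$ on the interval $(0,1)$. Each $H_m$ has a finite nonzero limit $H_m(0)$ at $0$, and
\begin{equation}\label{ex1}
{}_{r+1}F_r\left({1,\alpha_1,\ldots,\alpha_r\atop \beta_1+1,\ldots,\beta_r+1};x\right)
=\frac{r\,\beta_1\cdots\beta_r}{N\prod_{i<r}(\alpha_i-1)}\sum_{m=1}^NY_m\log\frac{H_m}{H_m(0)},
\end{equation}
where the logarithms vanish at $0$. If $d=1$, then also
\begin{equation}\label{ex2}
\sum_{n\geq1}\frac{x^n}{n^2U_n}=-\frac{r}{2N}\sum_{m=1}^N\Big(\log\frac{H_m}{H_m(0)}\Big)^2.
\end{equation}
\end{thm}

The example in \S\ref{intro-sect} is the case $r=8$, $d=1$, with $x$ rescaled. When $U_n$ is a rescaling of $\binom{2n}{n}$, \eqref{ex2} is the classical expansion of $\arcsin^2$. For $\binom{3n}n$ a formula of this shape was found by Batir \cite{Batir}.

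\medskip

Some parts of the picture were known. The algebraic series of \cite{BH,FY} are the cases {\bf(L0)} and {\bf(L2)} with $\gamma=\emptyset$. For $r=1$, condition {\bf(L2)} amounts to Chebyshev's theorem on binomial differentials. The families {\bf(E1)}--{\bf(E3)} come from the imprimitive hypergeometric groups of \cite[\S5]{BH} and \cite[\S3.5]{Katz}. The algebraicity of $H$ was predicted by Golyshev for $d=1$ and proved by Delaygue and Rivoal \cite[Theorems 2, 3]{DR}. Kerr \cite[\S6]{Kerr} gave a Hodge-theoretic proof of it, which is closely related to Proposition \ref{abel}\,(3) below. Our results concern functions, and we make no claim about the corresponding conjecture for values at $x=1$ \cite[Conjecture 5.2]{AOT}.

\section{Hypergeometric Equations}\label{HG-sect}
\subsection{Definition}\label{def-sect}
Put $\theta=x\,d/dx$, and let $V(L)$ denote the solution space of a differential operator $L$. By a \emph{hypergeometric operator} we mean
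\[
L=B(\theta)-xA(\theta),
\]
where $A,B$ are nonzero polynomials such that $\deg A\leq\deg B=r$, $r\geq1$, the leading coefficients agree if $\deg A=r$, and no root of $A$ is congruent modulo $\Z$ to a root of $B$. Write $-\alpha_i$ and $-\beta_j$ for the roots of $A$ and $B$. The multisets $(\alpha,\beta)$ of the classes of the $\alpha_i$ and the $\beta_j$ form the \emph{type} of $L$. We call $L$ \emph{normalized} if $A(n)B(n)\neq0$ for all integers $n\neq0$.

Let $T_0,T_1,T_\infty$ be the local monodromies, with $T_\infty T_1T_0=1$. We use the following facts from \cite[\S\S2--4]{BH} and \cite[\S\S3.1--3.2]{Katz}.
\begin{enumerate}
\item[\bf(a)] $L$ is irreducible over $\C(x)$. The point $0$ is a regular singularity with exponents $-\beta_j$.
\item[\bf(b)] If $\deg A<r$, the only other singularity is $\infty$. The slopes there are $0$, with multiplicity $\deg A$, and $1/(r-\deg A)$.
\item[\bf(c)] If $\deg A=r$, the other singularities are $1$ and $\infty$, and both are regular. The exponents are $\alpha_i$ at $\infty$, and $0,\ldots,r-2$ and $r-1+\sum\beta_j-\sum\alpha_i$ at $1$. There are $r-1$ independent solutions holomorphic at $1$, and $T_1-1$ has rank one.
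\item[\bf(d)] (Levelt) If $\deg A=r$, the monodromy representation is, up to isomorphism, the only one in which $T_1-1$ has rank one and $T_0$, $T_\infty$ have the eigenvalues $e^{-2\pi i\beta_j}$, $e^{2\pi i\alpha_j}$.
\item[\bf(e)] (Beukers--Heckman) $V(L)\subset K$ if and only if $(\alpha,\beta)$ is interlacing.
\end{enumerate}

The adjoint $L^*=B(-\theta)-xA(-\theta-1)$ is hypergeometric of type $(-\alpha,-\beta)$. Recall Lagrange's identity
\[
zLu-uL^*z=\theta[u,z],
\]
where $[u,z]=[u,z]_L$ is a nondegenerate bilinear form in $(\theta^iu)_{i<r}$ and $(\theta^iz)_{i<r}$ with coefficients in $\C[x]$. It identifies $V(L^*)$ with the dual of $V(L)$. Let $(y_i)$ and $(z_i)$ be dual bases of $V(L)$ and $V(L^*)$. If $Lu=\kappa$ is a constant, then the functions $u_i=[u,z_i]$ satisfy
\begin{equation}\label{var}
\theta u_i=\kappa z_i,\qquad \theta^ju=\sum_iu_i\,\theta^jy_i\quad(0\leq j<r).
\end{equation}

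\begin{lem}\label{nonsplit}
Let $L$ be a hypergeometric operator.
\begin{enumerate}
\item If $B(n)A(n-1)\neq0$ for all integers $n\ne0$, then $Lu=1$ has no solution in $\C(x)$.
\item If $L$ is normalized, then the sequence $0\to\C\to V(L\theta)\overset{\theta}{\to}V(L)\to0$ of representations of the differential Galois group does not split.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $u$ be a rational solution, with Laurent expansion $\sum e_nx^n$ at $0$. Then $B(n)e_n=A(n-1)e_{n-1}$ for $n\neq0$, and the poles of $u$ lie in $\{0,1,\infty\}$. If $1$ is a pole, then $e_n=R(n)$ for large $n$, where $R$ is a nonzero polynomial. Hence $B(s)R(s)=A(s-1)R(s-1)$. This is impossible, as one sees by counting the roots in the class modulo $\Z$ of a root of $B$. So $u$ is a Laurent polynomial, say with lowest degree $n_0$ and highest degree $n_1$. One of $n_0$ and $n_1+1$ is nonzero, and the recurrence fails at that index.

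(2) We have $(L\theta)^*=-\theta L^*$ and $[u,z]_{L\theta}=[\theta u,z]_L+uL^*z$. A splitting gives an invariant linear form on $V(L\theta)$ which maps $1$ to $1$. This form is $[\,\cdot\,,z]_{L\theta}$ for an invariant, hence rational, solution $z$ of $\theta L^*z=0$, and $L^*z=[1,z]_{L\theta}=1$. This contradicts (1) applied to $L^*$.
\end{proof}

\subsection{Reduction to a normal form}\label{normal-sect}
Let $F$ be as in \eqref{F}, of type $(\alpha,\beta,\gamma)$. From now on we represent the elements $\alpha_i\in\alpha$, $\beta_j\in\beta$ and $c\in\gamma$ by numbers with real part in $(0,1]$. Put
\[
G_{c,m}=\sum_{n=0}^\infty\frac{\prod_i(\alpha_i)_n}{\prod_j(\beta_j+1)_n}\,\frac{x^n}{(n+c)^m},\qquad G=G_{c,0},
\]
so that $\theta^m(x^cG_{c,m})=x^cG$.

\begin{lem}\label{normal}
The type of $F$ is well defined. The $\C(x)[\theta]$-module $M(F)$ generated by $1$ and $F$ is also generated by $1$, $G$ and the $G_{c,m}$, where $c\in\gamma$ and $m$ is at most the multiplicity of $c$ in $\gamma$.
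\end{lem}
\begin{proof}
Put $\Phi(s)=\prod\Gamma(s+a_i)/\prod\Gamma(s+b_j)$. Its pole order at $s=-t$ is
\[
\nu(t)=\#\{i\mid t-a_i\in\Z_{\geq0}\}-\#\{j\mid t-b_j\in\Z_{\geq0}\}.
\]
For a class $c\in\C/\Z$, put $\mu(c)=\max_{t\in c}\nu(t)$. Suppose that a pair $(a,b)$ is deleted in the first step of Definition \ref{type}. This raises $\nu$ by one at $t=b,\ldots,a-1$ and nowhere else. By the minimality of $a-b$, we had $\nu(t)=\nu(b)<\nu(b-1)$ at these points. So $\mu$ is unchanged. After the first step, the upper parameters in each class precede the lower ones. Hence $\mu(c)$ is the multiplicity of $c$ in $\alpha\cup\gamma$. Since $\alpha$ and $\beta$ are clearly independent of the choices, so is $\gamma$.

Let $I(\Phi)=\sum_{k\in\Z}\C[s]\Phi(s+k)$. A $\C[s]$-submodule of $\C(s)\Phi$ is determined by its localizations. Therefore $I(\Phi)$ consists of the elements of $\C(s)\Phi$ whose pole order at each point $-t$ is at most $\mu(t+\Z)$. Put $\Phi_0=\prod\Gamma(s+\alpha_i)/\prod\Gamma(s+\beta_j+1)$. Then $\C(s)\Phi_0=\C(s)\Phi$. Comparing pole orders, we find that $I(\Phi)$ is the sum of $I(\Phi_0)$ and the $I(\Phi_0/(s+c)^m)$, with $c,m$ as in the statement. Now consider the map $\Psi\mapsto\sum_{n\gg0}\Psi(n)x^n$ to series modulo Laurent polynomials. It turns multiplication by $s$ into $\theta$, and shifts into powers of $x$. The lemma follows.
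\end{proof}

Both $\cL$ and the set of elementary functions are $\C(x)[\theta]$-modules containing $1$. So it suffices to study $G$ and the $G_{c,m}$.

Suppose $\beta\neq\emptyset$. Let $L$ be the operator with $A(s)=\prod(s+\alpha_i)$ and $B(s)=\prod(s+\beta_j)$, and put $V=V(L)$, $V^*=V(L^*)$. Then
\[
LG=\kappa:=\beta_1\cdots\beta_r\neq0.
\]
Our choice of representatives has the following consequences.
\begin{itemize}
\item For $c\in\gamma$, the operator $L_c=B(\theta-c)-xA(\theta-c)$ is normalized. Its type is $(\alpha-c,\beta-c)$ and its solution space is $V_c=x^cV$.
\item If $0\notin\beta$, then $L^*$ is normalized, and $L$ satisfies the hypothesis of Lemma \ref{nonsplit}\,(1).
\item If $0\in\beta$, then $L(x^{-1})=-A(-1)\neq0$, and hence
\begin{equation}\label{y0}
0\ne y_0:=G+\frac{\kappa}{A(-1)\,x}\in V.
\end{equation}
\end{itemize}

\subsection{Galois groups of elementary functions}
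We refer to \cite[Chapter 1]{vdPS} for Picard--Vessiot theory. Let $f_1,\ldots,f_k$ be solutions of linear differential equations over $\C(x)$. Let $\cP$ be the Picard--Vessiot field of their minimal equations, and $\cG$ its Galois group. The identity component $\cG^0$ is the Galois group of $K\cP/K$. Statements like the first part of the next lemma go back to Singer and Rosenlicht \cite{Singer,RS}. We include a proof, which uses the method of Ax \cite{Ax}.

\begin{lem}\label{comm}
\begin{enumerate}
\item If $f_1,\ldots,f_k$ are elementary, then $\cG^0$ is commutative.
\item If $f\in\cP\cap\cL$, then $(\sigma-1)(\tau-1)f=0$ for all $\sigma,\tau\in\cG^0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There is a tower $K=E_0\subset\cdots\subset E_n=E$ of algebraically closed differential fields with constants $\C$, such that $f_1,\ldots,f_k\in E$ and $E_i$ is algebraic over $E_{i-1}(\xi_i,\eta_i)$. Here $\eta_i=\exp\xi_i$, one of $\xi_i,\eta_i$ lies in $E_{i-1}$, and the other is transcendental over $E_{i-1}$. For a derivation $D$ of $E$, put $\omega_i(D)=D\xi_i-D\eta_i/\eta_i$. Then
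\[
\omega_i(\theta)=0,\qquad \omega_i([D,D'])=D\omega_i(D')-D'\omega_i(D).
\]
The $\omega_i$ form a basis of $\Omega^1_{E/K}$. Let $D_1,\ldots,D_n$ be the dual basis of $K$-derivations. The $K$-derivations $[D_i,D_j]$ and $[\theta,D_j]$ are killed by every $\omega_l$, so they vanish. The common kernel of the $D_j$ is $K$.

Let $f$ be one of the $f_i$. The space $W=\C[D_1,\ldots,D_n]f$ consists of solutions of the minimal equation of $f$. As $W$ is stable under the $D_j$, the monic operator with solution space $W$ has coefficients killed by the $D_j$, that is, in $K$. So $W$ generates a Picard--Vessiot extension of $K$ inside $K\cP$. Let $\mathscr H$ be its Galois group. The $D_j$ define commuting elements of $\operatorname{Lie}\mathscr H$ \cite[Theorem 1.27]{vdPS}. The smallest algebraic subgroup whose Lie algebra contains them is commutative and has fixed field $K$, so it is $\mathscr H$. Hence the commutator subgroup of $\cG^0$ fixes $f$. Being normal in $\cG$, it fixes all conjugates of all the $f_i$. These generate $\cP$ as a differential field, so the subgroup is trivial.

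(2) Write $f=f_0+\sum g_i\log h_i$. The automorphisms $\sigma,\tau$ extend to differential automorphisms over $K$ of the field generated by $K\cP$ and the $\log h_i$. These add constants to the $\log h_i$.
\end{proof}

\subsection{Integrals of algebraic solutions}\label{abel-sect}
In this subsection $L$ is any normalized hypergeometric operator of interlacing type, and $V=V(L)$. Let $X\to\P^1$ be a Galois covering of smooth projective curves, with group $\Delta$, which is unramified outside $\{0,1,\infty\}$ and satisfies $V\subset\C(X)$. Let $X^\circ$ be the inverse image of $\P^1\setminus\{0,1,\infty\}$. The group acts on functions by $(gf)(P)=f(g^{-1}P)$, and $V$ is a nontrivial irreducible $\Delta$-module. Put
\[
\omega_y=y\,\frac{dx}x,\qquad \Res\omega=\sum_{P\in X}\Res_P(\omega)\,P.
\]
A rational $1$-form on $X$ with an algebraic primitive is exact, as one sees by taking a trace.

\begin{prop}\label{abel}
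\begin{enumerate}
\item If $0\neq y\in V$, then $\omega_y$ has no algebraic primitive. Thus $y\mapsto[\omega_y]$ embeds $V$ into $H^1_\dR(X^\circ)$.
\item If $A(0)B(0)\neq0$ and $0\ne y\in V$, then $\omega_y$ has no elementary primitive.
\item Suppose $B(0)=0$ (resp.\ $A(0)=0$), and let $\pm$ stand for $+$ (resp.\ $-$). Fix $P\in X$ above $0$ (resp.\ $\infty$), and let $\ell(y)$ be the constant term of the Puiseux expansion of $y$ in $x$ at $P$. Then $\ell$ spans the line of linear forms on $V$ invariant under the stabilizer $\Delta_P$, the module $V$ does not occur in $H^1(X,\C)$, and
\begin{equation}\label{res}
\Res\omega_y=\pm\sum_{g\in\Delta}\ell(g^{-1}y)\,gP .
\end{equation}
Put $\delta=|\Delta|/r$ and $\ve=\sum_\chi\sum_{g}\chi(g^{-1})g\in\Z[\Delta]$, where $\chi$ runs over the Galois conjugates of the character of $V$. There is $h\in\C(X)^\times$ with divisor $\delta\ve P$, and the form
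\begin{equation}\label{dlog}
\omega_y\mp\delta^{-2}\sum_{g\in\Delta}\ell(g^{-1}y)\,d\log(gh)
\end{equation}
is exact. In particular, the primitives of $\omega_y$ lie in $\cL$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The $y$ for which $\omega_y$ is exact form a submodule. If it is nonzero, it equals $V$. By averaging we then get an equivariant map $w:V\to\C(X)$ with $\theta w(y)=y$, contrary to Lemma \ref{nonsplit}\,(2).

Next we compute residues. Since $T_1$ has finite order, {\bf(c)} shows that every $y\in V$ is the sum of a function holomorphic at $1$ and an eigenvector of $T_1$ with eigenvalue different from $1$. So $\omega_y$ has no residues above $1$. At a point $P$ above $0$ (resp.\ $\infty$), the residue is $\pm|\Delta_P|$ times the constant term of $y$. The constant term is a $\Delta_P$-invariant linear form on $V$. As $L$ is normalized, this form vanishes unless $B(0)=0$ (resp.\ $A(0)=0$). In that case it is nonzero, because there is a solution $1+O(x)$ (resp.\ $1+O(x^{-1})$).

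(2) Here $\omega_y$ has no residues. By Liouville's theorem \cite{Ros}, an elementary primitive of an algebraic differential has the form $f+\sum c_i\log h_i$ with $f,h_i\in K$ and $c_i\in\C$. We may take the $c_i$ linearly independent over $\Q$. The absence of residues then forces the $h_i$ to be constant, which contradicts (1).

(3) Formula \eqref{res} follows from the computation of residues. By interlacing, exactly one of $T_0,T_\infty$ has the eigenvalue $1$, and this eigenvalue is simple. This gives the assertion on $\ell$. The equivariant Euler characteristic of $X$ is the sum of the permutation modules of the three special fibers, minus $\C[\Delta]$. So the multiplicity of $V$ in $H^1(X,\C)$ is
\[
r-\dim V^{T_0}-\dim V^{T_\infty}-\dim V^{T_1}=r-1-(r-1)=0.
\]
Since $H^1(X,\C)$ is defined over $\Q$, no Galois conjugate of $V$ occurs in it either. Hence $\ve$ annihilates $H^1(X,\C)$, $H_1(X,\Z)$ and the Jacobian of $X$.

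We now argue as in the Manin--Drinfeld theorem. The element $\ve$ is central, acts on $V$ by the integer $\delta$, and satisfies $\ve^2=\delta\ve$. The divisor $\ve P$ has degree zero, so $\delta\ve P=\ve(\ve P)$ is the divisor of a function $h$. By \eqref{res}, the sum in \eqref{dlog} has residue divisor
\[
\delta\ve\sum_g\ell(g^{-1}y)\,gP=\pm\delta\Res\omega_{\ve y}=\pm\delta^2\Res\omega_y.
\]
Thus \eqref{dlog} has no residues. It depends equivariantly on $y$, so its class defines a homomorphism $V\to H^1(X,\C)$. This homomorphism is zero.
\end{proof}

\section{Proof of Main Theorem}\label{proof-sect}
We keep the notation of \S\ref{normal-sect}. Let $\cP$ be the Picard--Vessiot field attached to $F$, $\log x$ and the $x^c$ with $c\in\gamma$, and let $\cG$ be its Galois group. Then $M(F)\subset\cP$. If $F$ is elementary, $\cG^0$ is commutative by Lemma \ref{comm}.

\subsection{The case $\beta=\emptyset$}
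Here $\alpha=\emptyset$ and $G=1/(1-x)$. If $c\in\Q$, then $x^cG_{c,1}$ is the integral of a rational function of a root of $x$. Hence {\bf(L0)}, with no repeated element in $\gamma$, implies $F\in\cL$.

Conversely, let $F$ be elementary and let $c$ have multiplicity $m\geq1$ in $\gamma$. Choose $k\geq1$ with $T_0^k,T_1^k\in\cG^0$. From $\theta^m(x^cG_{c,m})=x^c/(1-x)$ we see that $(T_1^k-1)G_{c,m}$ is a nonzero multiple of $x^{-c}(\log x)^{m-1}$. This function is fixed by $T_0^k$, because $T_0^k$ fixes $G_{c,m}$ and commutes with $T_1^k$. Hence $m=1$ and $c\in\Q$.

In \S\S\ref{suff}--\ref{nec} we assume $\beta\neq\emptyset$.

\subsection{Sufficiency}\label{suff}
In case {\bf(L1)}, apply \eqref{var} to $u=G$ and Proposition \ref{abel}\,(3) to $L^*$. We get $u_i\in\cL$ and $G=\sum y_iu_i\in\cL$.

In case {\bf(L2)}, $G$ is algebraic by \eqref{y0}. For $c\in\gamma$, the function $x^cG_{c,1}$ is a primitive of $\omega_{x^cy_0}$ plus a primitive of a multiple of $x^{c-2}dx$. Since $c\in\alpha\cup\beta$, Proposition \ref{abel}\,(3) applies to $L_c$, and $G_{c,1}\in\cL$.

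\medskip

Assume {\bf(Q)}. As in case {\bf(L1)}, $G=\sum y_iu_i$ with $u_i\in\cL$. Let $c\in\gamma$. Since $0\in\alpha$, we have $c\in\alpha$, so $c$ is rational. Choose $X$ such that $\C(X)$ contains $V$, $V^*$ and $x^c$. The operators $L^*$ and $L_c$ have the same type, so by {\bf(d)} there is an isomorphism $\phi:V^*\to V_c$ of $\Delta$-modules. Apply Proposition \ref{abel}\,(3) to both operators, at the same point $P$ above $\infty$. After scaling $\phi$, the forms $\omega_{\phi(z)}$ and $\kappa\omega_z$ have the same residues for all $z\in V^*$. As $V^*$ does not occur in $H^1(X,\C)$, their difference is exact. By averaging, there is an equivariant map $w:V^*\to\C(X)$ with
\[
\phi(z)=\kappa z+\theta w(z).
\]
Write $x^cy_i=\sum_jS_{ij}\phi(z_j)$. The tensor $\sum S_{ij}z_i\otimes z_j$ is nondegenerate. It transforms under $\Delta$ by the character of $x^c$, because $\sum z_i\otimes y_i$ is invariant. By Schur's lemma it is symmetric or alternating. It is fixed by $T_1$, whose determinant on $V^*$ is different from $1$. So it is symmetric. With $w_i=\sum_jS_{ij}w(z_j)$ we have $x^cy_i=\theta(\sum_jS_{ij}u_j+w_i)$, and therefore
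\[
\theta(x^cG_{c,1})=\sum_ix^cy_iu_i
=\theta\Big(\frac12\sum_{i,j}S_{ij}u_iu_j+\sum_iu_iw_i\Big)-\kappa\sum_iz_iw_i .
\]
The last sum transforms by the character of $x^c$. So it lies in $x^c\C(x)$, and its integral lies in $\cL$. Thus $G_{c,1}$, and with it $F$, is a polynomial of degree at most two in logarithms of algebraic functions, with coefficients in $K$.

\medskip

In the cases {\bf(E1)}--{\bf(E3)} it suffices, by Lemma \ref{normal}, to find one elementary series of each type. By the multiplication and reflection formulas for the gamma function, the series
\[
\sum_n\frac{x^n}{(mn)!},\qquad
\sum_n\binom{(m+l)n+\lambda}{mn}x^n,\qquad
\sum_n\binom{mn+\lambda}{(m+l)n}x^n
\]
have the types {\bf(E1)}, {\bf(E2)}, {\bf(E3)} after rescaling $x$. The first is a linear combination of the functions $\exp(\zeta x^{1/m})$ with $\zeta^m=1$. For the other two we use Lagrange's formula \cite[(5.61)]{GKP}
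\[
\sum_k\binom{tk+\lambda}{k}z^k=\frac{w^\lambda}{1-t+t/w},\qquad w=1+zw^t,\quad w(0)=1.
\]
For $t=(m+l)/m$ and $t=m/(m+l)$ the function $w$ is algebraic, so the right side is elementary. Averaging over roots of unity extracts the terms with $m\mid k$ and $(m+l)\mid k$ respectively. These are our series.

\subsection{Necessity}\label{nec}
Suppose that $F$ is elementary. Then $\cG^0$ is the product of a torus $\T$ and a unipotent group, both normal in $\cG$. If $W\subset\cP$ is an irreducible $\cG$-module, the unipotent factor acts trivially on $W$. Hence either $W\subset K$ or $W^\T=0$. In the second case every extension of $W$ by the trivial module, or of the trivial module by $W$, splits: the $\T$-invariants and the sum of the other weight spaces are both $\cG$-stable.

\medskip

\noindent{\bf Step 1.} \emph{We have $V\subset\cP$. If $c$ occurs at least $m\geq1$ times in $\gamma$, there are $u\in\cP$ and $0\neq y\in V$ with $\theta^mu=x^cy$. In particular $V(L_c\theta)\subset\cP$.}

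If $0\in\beta$, take $y=y_0$. By \eqref{y0} we can take for $u$ the sum of $x^cG_{c,m}$ and a multiple of $x^{c-1}$ or $(\log x)^m$. If $0\notin\beta$, then $G$ is not rational by Lemma \ref{nonsplit}\,(1). So $y=\sigma G-G\in V$ is nonzero for some $\sigma\in\cG$, and we take $u=x^c(\sigma G_{c,m}-G_{c,m})$. The two inclusions follow from the irreducibility of $V$ and $V_c$.

\medskip

\noindent{\bf Step 2.} \emph{If $0\notin\beta$ or $\gamma\neq\emptyset$, then $(\alpha,\beta)$ is interlacing and $\gamma\subset\Q/\Z$.}

If $0\notin\beta$, then $V+\C G$ is an extension of the trivial module by $V$. It does not split, by Lemma \ref{nonsplit}\,(1), so $V\subset K$. If $c\in\gamma$, then $V_c\subset K$ in the same way, by Lemma \ref{nonsplit}\,(2). When $0\notin\beta$, the two inclusions give $c\in\Q$. When $0\in\beta$, the class of $c$ is that of an exponent of $L_c$ at $0$, so $c\in\Q$ and $V=x^{-c}V_c\subset K$. Now apply {\bf(e)}.

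\medskip

In Steps 3--5 we assume that $(\alpha,\beta)$ is interlacing. We choose $X$ such that $\C(X)$ contains $V$, $V^*$ and the $x^c$ with $c\in\gamma$.

\medskip

\noindent{\bf Step 3.} \emph{$\gamma$ has no repeated element.}

Otherwise, let $\theta^2u=x^cy$ as in Step 1. For $\sigma\in\cG^0$, the differences $\mu(\sigma)=(\sigma-1)\theta u$ and $\rho(\sigma)=(\sigma-1)\log x$ are constants, and
\[
(\sigma-1)(\tau-1)u=\mu(\tau)\rho(\sigma)\qquad(\sigma,\tau\in\cG^0).
\]
This is symmetric in $\sigma,\tau$, and $\rho\neq0$. So $\mu=e\rho$ for a constant $e$, which means that $\theta u-e\log x$ is algebraic. The class $[\omega_{x^cy}]=e[dx/x]$ is then $\Delta$-invariant. This contradicts Proposition \ref{abel}\,(1), since $V_c$ has no nonzero invariants.

\medskip

\noindent{\bf Step 4.} \emph{If $0\in\beta$, then {\bf(L2)} holds.}

For $c\in\gamma$, the primitive of $\omega_{x^cy_0}$ found in Step 1 is elementary. Proposition \ref{abel}\,(2), applied to $L_c$, gives $c\in\alpha\cup\beta$.

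\medskip

\noindent{\bf Step 5.} \emph{If $0\notin\beta$, then {\bf(L1)} or {\bf(Q)} holds. In case {\bf(Q)}, $F\notin\cL$.}

The functions $u_i=[G,z_i]\in\cP$ are elementary primitives of $\kappa\omega_{z_i}$. Proposition \ref{abel}\,(2), applied to $L^*$, gives $0\in\alpha$. If $\gamma=\emptyset$, we have {\bf(L1)}.

Let $c\in\gamma$, and choose $v_i\in\cP$ with $\theta v_i=x^cy_i$. For $\sigma\in\cG^0$, define constants $\lambda_i(\sigma)=(\sigma-1)u_i$ and $\mu_i(\sigma)=(\sigma-1)v_i$. By Proposition \ref{abel}\,(1), the functions $\lambda_1,\ldots,\lambda_r$ on $\cG^0$ are linearly independent, and so are $\mu_1,\ldots,\mu_r$. From $\theta(x^cG_{c,1})=\sum u_i\,\theta v_i$ we obtain
\[
(\sigma-1)(\tau-1)(x^cG_{c,1})=\sum_i\lambda_i(\tau)\mu_i(\sigma).
\]
The right side is not identically zero, so $F\notin\cL$ by Lemma \ref{comm}\,(2). It is symmetric in $\sigma,\tau$, so the $\lambda_i$ and the $\mu_i$ span the same space. Hence the $u_i$ and the $v_i$ span the same space modulo $K$. In other words, $V^*$ and $V_c$ have the same image in $H^1_\dR(X^\circ)$. They are therefore isomorphic $\Delta$-modules. Comparing the eigenvalues of $T_0$ and $T_\infty$ gives $-\alpha=\alpha-c$ and $-\beta=\beta-c$. This is {\bf(Q)}.

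\medskip

\noindent{\bf Step 6.} \emph{If $(\alpha,\beta)$ is not interlacing, then one of {\bf(E1)}--{\bf(E3)} holds, and $F\notin\cL$.}

By Step 2 we have $\gamma=\emptyset$ and $0\in\beta$, so $T_0$ has the eigenvalue $1$ on $V$. By {\bf(e)}, $V^\T=0$. Choose $\sigma\in\T$ with $\sigma y_0\neq y_0$. As $\sigma$ is semisimple, $(\sigma-1)^2y_0\neq0$, and hence $F\notin\cL$. Let $W_1,\ldots,W_k$ be the weight spaces of $\T$ in $V$. The group $\cG$ permutes them transitively, and $\cG^0$ acts on each of them by scalars.

Suppose first that $\deg A<r$. The algebraic functions in the Picard--Vessiot field of $L$ are unramified outside $\{0,\infty\}$, so they are rational functions of a root of $x$. Thus $\cG^0$ and $T_0$ generate the image of $\cG$ in $GL(V)$. For a weight vector $y$, the vectors $T_0^jy$ therefore span $V$. Their logarithmic derivatives $R_j=\theta(T_0^jy)/T_0^jy$ are conjugate rational functions of a root of $x$, so all slopes of $L$ at $\infty$ are equal. By {\bf(b)}, $\alpha=\emptyset$ and $R_j\sim e\,\zeta^jx^{1/r}$ at $\infty$, where $e\ne0$ and $\zeta$ is a primitive $r$-th root of unity. No quotient of two of $y,T_0y,\ldots,T_0^{r-1}y$ is algebraic, so they have distinct weights. Hence $T_0$ permutes $r$ lines cyclically. Since it has the eigenvalue $1$, its characteristic polynomial is $t^r-1$. This is {\bf(E1)}.

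Now let $\deg A=r$. The monodromy group $\langle T_0,T_1\rangle$ of $V$ is infinite and irreducible. There are two cases.

\emph{$T_1$ preserves every $W_i$.} Then $T_0$ permutes the $W_i$ cyclically, and $T_1$ is trivial on all of them but one, say $W_1$. The stabilizer of $W_1$ acts on $W_1$ through the group generated by $T_0^k$ and $T_1$. This group is infinite, because $V$ is induced from $W_1$, and it is finite modulo scalars. The generator $T_0^k$ has the eigenvalue $1$ on $W_1$, so it has finite order there. If $\dim W_1\geq2$, the same holds for $T_1$. The determinant would then have finite image and the group would be finite. So $\dim W_1=1$, $k=r$, and $\xi=\det T_1$ is not a root of unity. The characteristic polynomials of $T_0$ and $T_1T_0$ are $t^r-1$ and $t^r-\xi$. This is {\bf(E2)} with $l=0$.

\emph{$T_1$ moves some $W_i$.} Since $T_1-1$ has rank one, the $W_i$ are lines, and $T_1$ is an involution which exchanges two of them and fixes the others pointwise. By transitivity, one of $T_0$ and $T_1T_0$ permutes the lines in a single cycle. The other has two cycles, of lengths $m$ and $l$, which are joined by $T_1$. The product of the nonzero entries of a monomial matrix is multiplicative, and it equals $1$ for $T_1$. So the two characteristic polynomials are
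\[
t^{m+l}-\xi_1\xi_2\quad\text{and}\quad(t^m-\xi_1)(t^l-\xi_2).
\]
We can scale the basis so that $T_1$ is a permutation matrix and the matrix with two cycles has its nonzero entries in $\{1,\xi_1,\xi_2\}$. As the group is infinite, $\xi_1$ and $\xi_2$ are not both roots of unity. Since $T_0$ has the eigenvalue $1$, we get {\bf(E2)} if $T_0$ has two cycles and {\bf(E3)} if it has one.

\subsection{End of the proof of Theorems \ref{log} and \ref{elem}}
We have shown that $F$ is elementary exactly in the listed cases, that $F\in\cL$ in the cases of Theorem \ref{log}, and that $F\notin\cL$ in those of Theorem \ref{elem}. It remains to descend to $\ol\Q$.

Suppose that $F\in\ol\Q[[x]]$ and $F=f+\sum g_i\log h_i$. Expand $f,g_i,h_i$ in Puiseux series at $0$. The terms containing $\log x$ must cancel, so after changing $f$ we may assume that each $h_i$ has leading term $1$. By Eisenstein's theorem, the coefficients of these series lie in a finitely generated $\ol\Q$-subalgebra $R\subset\C$. Enlarge $R$ so that each series satisfies a polynomial equation over $R[x]$ in which some coefficient is a unit of $R$. Applying a $\ol\Q$-algebra homomorphism $R\to\ol\Q$ to the identity gives one of the same form with $f,g_i,h_i\in\ol{\Q(x)}$. \qed

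\subsection{Proof of Theorem \ref{explicit}}
The left side of \eqref{ex1} is $G$. Let $X$ be the curve whose function field is generated by $V$. Apply Proposition \ref{abel}\,(3) to $L^*$ and a point $P$ above $\infty$, and let $\ell,\delta,\ve,h$ be as there. The recurrences for the coefficients show that $Y\in V$ and $Z=\sum_{n\geq0} U_nx^{-n}\in V^*$, where the series are read as expansions at $P$.

The exponents of $L^*$ are $\beta_j>0$ at $0$ and $1-\alpha_i\geq0$ at $\infty$. At $1$ they are $0,\ldots,r-2$ and $\sum\alpha_i-\sum\beta_j-1>-1$. So the forms $\omega_z$, $z\in V^*$, have at most simple poles. The exact form \eqref{dlog} is then holomorphic, hence zero. Moreover $u_i=[G,z_i]$ tends to $0$ as $x\to0$, and $h$ has no zeros or poles above $0$. Consequently
\[
u_i=-\kappa\delta^{-2}\sum_{g\in\Delta}\ell(g^{-1}z_i)\log\frac{gh}{(gh)(0)} .
\]
Put $Y'=\sum\ell(z_i)y_i$. Since $\sum y_i\otimes z_i$ is invariant, $\sum_i\ell(g^{-1}z_i)y_i=gY'$. The vector $Y'$ is fixed by $\Delta_P$, so it is a multiple of $Y$, and $[Y',Z]=\ell(Z)=1$. To compute $[Y,Z]$, note that
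\[
[u,z]_L=[u,z]_{B(\theta)}-[u,xz]_{A(\theta)},\qquad
[x^a,x^b]_{A(\theta)}=\frac{A(a)-A(-b)}{a+b}\,x^{a+b},
\]
where the quotient means $A'(a)$ if $a+b=0$. Letting $x\to\infty$, we find $[Y,Z]=-A'(-1)=-\prod_{i<r}(\alpha_i-1)$. By \eqref{var}, for every operator $D\in\C(x)[\theta]$ of order less than $r$,
\begin{equation}\label{DG}
DG=\frac{\kappa}{A'(-1)\,\delta^2}\sum_{g\in\Delta}g(DY)\log\frac{gh}{(gh)(0)} .
\end{equation}

Next we identify $h$. By {\bf(d)}, the Galois conjugates of $V^*$ are the solution spaces $V_1^*,\ldots,V_d^*\subset\C(X)$ attached to the distinct pairs $(s\alpha,s\beta)$. Let $\chi_j$ be the character of $V^*_j$, and put $Z_j=\sum_{n\geq0} U_n^{(j)}x^{-n}\in V_j^*$. Then $d\log H=-\sum_j\omega_{Z_j}$, and this form has at most simple poles. On $V_j^*$ the map $z\mapsto\ell(z)Z_j$ is the average over $\Delta_P$. Taking traces, we get
\[
\ell(g^{-1}Z_j)=|\Delta_P|^{-1}\sum_{t\in\Delta_P}\chi_j(g^{-1}t).
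\]
Together with \eqref{res}, this gives $\Res(d\log H)=\ve P$. So $\delta\,d\log H-d\log h$ is holomorphic. The element $\ve$ multiplies both terms by $\delta$; for $d\log h$ this follows by comparing divisors. Since $\ve$ kills $H^1(X,\C)$, the form is zero. Hence $H^\delta$ is a constant multiple of $h$, and $H$ is algebraic. Now \eqref{DG} becomes
\begin{equation}\label{DG2}
DG=\frac{r\kappa}{A'(-1)}\cdot\frac1N\sum_{m=1}^N(DY_m)\log\frac{H_m}{H_m(0)},
\end{equation}
and $D=1$ gives \eqref{ex1}.

Finally let $d=1$. Then $t\mapsto1-t$ permutes $\beta_1,\ldots,\beta_r$, and also $\alpha_1,\ldots,\alpha_{r-1}$. Take $D=\prod_{i<r}(1-\theta/\alpha_i)\circ x$. Using these symmetries and comparing coefficients, we obtain
\[
DY=Z=-\theta\log H,\qquad DG=\frac{\kappa}{A'(-1)}\sum_{n\geq1}\frac{x^n}{nU_n}.
\]
Substituting in \eqref{DG2} and integrating against $dx/x$ from $0$ gives \eqref{ex2}. \qed

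\begin{thebibliography}{99}
\bibitem{AO} M. Asakura and N. Otsubo, \emph{A functional logarithmic formula for hypergeometric functions ${}_3F_2$}, arXiv:1801.06312.
\bibitem{AOT} M. Asakura, N. Otsubo and T. Terasoma, \emph{An algebro-geometric study of special values of hypergeometric functions ${}_3F_2$}, Nagoya Math. J. {\bf 236} (2019), 47--62.
\bibitem{AY} M. Asakura and T. Yabu, \emph{Explicit logarithmic formulas of special values of hypergeometric functions ${}_3F_2$}, arXiv:1906.02878.
\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. {\bf 93} (1971), 252--268.
\bibitem{Batir} N. Batir, \emph{On the series $\sum_{k=1}^\infty\binom{3k}{k}^{-1}k^{-n}x^k$}, Proc. Indian Acad. Sci. Math. Sci. {\bf 115} (2005), 371--381.
\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. {\bf 95} (1989), 325--354.
\bibitem{DR} \'E. Delaygue and T. Rivoal, \emph{On Abel's problem and Gauss congruences}, arXiv:2209.03301.
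\bibitem{FY} F. F\"urnsinn and S. Yurkevich, \emph{Algebraicity of hypergeometric functions with arbitrary parameters}, arXiv:2308.12855.
\bibitem{GKP} R. Graham, D. Knuth and O. Patashnik, \emph{Concrete Mathematics}, 2nd ed., Addison-Wesley, 1994.
\bibitem{Katz} N. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Studies {\bf 124}, Princeton Univ. Press, 1990.
\bibitem{Kerr} M. Kerr, \emph{Three vignettes on hypergeometric normal functions}, arXiv:2602.04128.
\bibitem{vdPS} M. van der Put and M. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{Ros} M. Rosenlicht, \emph{Liouville's theorem on functions with elementary integrals}, Pacific J. Math. {\bf 24} (1968), 153--161.
\bibitem{RS} M. Rosenlicht and M. Singer, \emph{On elementary, generalized elementary, and Liouvillian extension fields}, in Contributions to Algebra, Academic Press, 1977, 329--342.
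\bibitem{Singer} M. Singer, \emph{Solutions of linear differential equations in function fields}, Proc. Amer. Math. Soc. {\bf 54} (1976), 69--72.
\end{thebibliography}

\end{document}
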